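\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}^{2N}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short way to Lorentz estimates]
{A short way to the Lorentz estimates of Brezis, Van Schaftingen and Yung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Gagliardo--Nirenberg estimate in Lorentz spaces of Brezis,
Van Schaftingen and Yung directly from Chebyshev's inequality, without their
weak-type endpoint theorem. We also prove their criterion for constant
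functions, for all $p\ge 1$, by a single bisection.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BVY}, Brezis, Van Schaftingen and Yung studied difference quotients in
the Lorentz spaces $L^{p,q}=L^{p,q}(\R^N\times\R^N)$, whose quasi-norm is given
for $1\le p,q<\infty$ by
\begin{equation}\label{eq:lorentz}
 [f]_{L^{p,q}}^q
 \coloneqq p\int_0^\infty \lambda^q\,
 \Leb\bigl(\{\abs{f}\ge\lambda\}\bigr)^{\frac qp}\frac{\dif\lambda}{\lambda},
\end{equation}
while
$[f]_{L^{p,\infty}}^p\coloneqq\sup_{\lambda>0}\lambda^p\Leb(\{\abs f\ge\lambda\})$.
Their starting point was the weak-type estimate \cite[Theorem 1.1]{BVY0}
\begin{equation}\label{eq:endpoint}
 \Biggl[\frac{u(x)-u(y)}{\abs{x-y}^{\frac Np+1}}\Biggr]_{L^{p,\infty}}
 \le C(N)^{1/p}\,\norm{\nabla u}_{L^p(\R^N)},
 \qquad \forall u\in C_c^\infty(\R^N),\ \forall p\ge1.
\end{equation}
They showed that \eqref{eq:endpoint} is the best possible among Lorentz
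estimates, and they deduced from it their main result, an inequality of
Gagliardo--Nirenberg type (Theorem~\ref{thm:main} below). We give short
self-contained proofs of both results.

The optimality of \eqref{eq:endpoint} takes the following form. Here and below,
``constant'' means constant almost everywhere.

\begin{theorem}[{\cite[Theorem 1]{BVY}}]\label{thm:finite}
Let $1\le p,q<\infty$. Every measurable function $u:\R^N\to\R$ with
\[
 \Biggl[\frac{u(x)-u(y)}{\abs{x-y}^{\frac Np+1}}\Biggr]_{L^{p,q}}<\infty
\]
is constant.
\end{theorem}

It is a consequence of a criterion on level sets.

\begin{theorem}\label{thm:liminf}
Let $1\le p<\infty$. Every measurable function $u:\R^N\to\R$ with
\begin{equation}\label{eq:liminf}
 \liminf_{\lambda\to\infty}\lambda^p\,
 \Leb\biggl(\biggl\{(x,y)\in\R^N\times\R^N :
 \frac{\abs{u(x)-u(y)}}{\abs{x-y}^{\frac Np+1}}\ge\lambda\biggr\}\biggr)=0
\end{equation}
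is constant.
\end{theorem}

With a limit in \eqref{eq:liminf}, this is \cite[Theorem 2]{BVY}. The case $p>1$
is proved there by iterating a midpoint inequality. The case $p=1$ is quoted
from Poliakovsky \cite{Poliakovsky}, and the authors ask for a simpler argument.
The version with a lower limit is \cite[Open Problem 1]{BVY}. It was settled by
Gobbino and Picenni \cite{GP}, through slicing and a combinatorial estimate on
dyadic intervals.

The simplest earlier proof that we know of comes from an estimate of Dai, Yang,
Yuan and Zhao \cite[Theorem 1.1(ii)]{DYYZ}, which was inspired by Frank
\cite{Frank}. They cap the difference quotient at height $\lambda$, compare a
segment with its two halves, iterate along the segment, and sum the errors over
all dyadic scales by means of two further lemmas. We use the same cap and the
same comparison. The new observation is that, for the $p$-th power of the capped
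quotient, the contribution of the halves can be absorbed by the left-hand side,
so that both the iteration and the summation disappear. For quotients without a
cap, the midpoint argument is known; see \cite{RM} and the references in
\cite[\S2]{BVY}. Theorems~\ref{thm:finite} and~\ref{thm:liminf} are proved in
Section~\ref{sec:constant}.

\medskip

The main result involves the Gagliardo semi-norm
\[
 \abs{u}_{W^{s_1,p_1}}^{p_1}\coloneqq
 \iint\limits_{\R^N\times\R^N}
 \frac{\abs{u(x)-u(y)}^{p_1}}{\abs{x-y}^{N+s_1p_1}}\dif y\dif x,
\]
where $0<s_1<1$ and $1<p_1<\infty$. Given $0<\theta<1$, define $s$ and $p$ by
\begin{equation}\label{eq:exponents}
 s=\theta s_1+(1-\theta),\qquad \frac1p=\frac{\theta}{p_1}+(1-\theta).
\end{equation}
The inequality
$\abs u_{W^{s,p}}\le C\abs u_{W^{s_1,p_1}}^\theta\norm{\nabla u}_{L^1}^{1-\theta}$
is true if $s_1p_1<1$ (Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}) and
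false if $s_1p_1\ge1$ (Brezis and Mironescu \cite{BM}). The substitute found in
\cite[Theorem 5]{BVY} for the second range is contained in

\begin{theorem}\label{thm:main}
Let $N\ge1$, $1<p_1<\infty$ and $0<\theta<1$. For every $s_1\in(0,1)$, with $s$
and $p$ as in \eqref{eq:exponents},
\begin{equation}\label{eq:main}
 \Biggl[\frac{u(x)-u(y)}{\abs{x-y}^{\frac Np+s}}\Biggr]_{L^{p,\frac{p_1}{\theta}}}
 \le C\,\abs{u}_{W^{s_1,p_1}}^{\theta}\,\norm{\nabla u}_{L^1(\R^N)}^{1-\theta},
 \qquad\forall u\in C_c^\infty(\R^N).
\end{equation}
One can take $C=2\bigl(\frac{\omega_N\,p_1}{\theta(p_1-1)}\bigr)^{1-\theta}$,
where $\omega_N$ is the volume of the unit ball of $\R^N$. In particular, $C$
does not depend on $s_1$.
\end{theorem}

When $s_1p_1\ge1$, the exponent $p_1/\theta$ cannot be lowered
\cite[Lemma 5.1]{BVY}.

The proof in \cite{BVY} combines O'Neil's product theorem \cite{ONeil} with the
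case $p=1$ of \eqref{eq:endpoint}, which in turn requires a covering argument on
the line and the method of rotations. Later variants, such as those of
\cite[\S4]{ZYY}, also start from a weak-type endpoint estimate. A related
description of the left-hand side of \eqref{eq:main} by real interpolation is
given in \cite{DSSVY}.

Our proof, in Section~\ref{sec:main}, needs none of these tools. It begins with
Chebyshev's inequality in a strip around the diagonal. That step is taken from
\cite[\S3]{BVY}, where, following Bourgain, Brezis and Mironescu \cite{BBM}, it
gives a weak-type estimate for \emph{bounded} functions: there
$\norm u_{L^\infty}$ confines the whole level set to a strip. We choose instead
the width of the strip from the measure of the level set itself, so that half of
the level set lies \emph{outside} the strip. This half gives a lower bound for
$\abs u_{W^{s_1,p_1}}$, and that lower bound is \eqref{eq:main}.

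\section{Proofs of Theorems \ref{thm:finite} and \ref{thm:liminf}}
\label{sec:constant}

Fix $1\le p<\infty$ and a measurable function $u:\R^N\to\R$. For $x\ne y$ and
$\lambda>0$, set
\[
 f(x,y)\coloneqq\frac{\abs{u(x)-u(y)}^p}{\abs{x-y}^{N+p}},
 \qquad E_\lambda\coloneqq\{f\ge\lambda^p\},
\]
so that $E_\lambda$ is the set in \eqref{eq:liminf}.

\begin{lemma}\label{lem:bisection}
Let $B\subset\R^N$ be a ball and let
$D_r\coloneqq\{(x,y)\in B\times B: 0<\abs{x-y}<r\}$. For all $r>0$ and
$\lambda>0$,
\begin{equation}\label{eq:bisection}
 \iint\limits_{D_{2r}\setminus D_r}\min\{f,\lambda^p\}
 \le 2^{N+1}\lambda^p\,\Leb(E_\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $g\coloneqq\min\{f,\lambda^p\}$ and
$G\coloneqq2^{-N-1}g+\lambda^p\mathbf 1_{E_\lambda}$. For $x\neq y$ and
$z=\frac{x+y}2$, we claim that
\begin{equation}\label{eq:midpoint}
 g(x,y)\le G(x,z)+G(y,z).
\end{equation}
If $(x,z)$ or $(y,z)$ belongs to $E_\lambda$, the right-hand side is at least
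$\lambda^p$ and \eqref{eq:midpoint} holds. Otherwise $G=2^{-N-1}f$ at both
pairs, and \eqref{eq:midpoint} follows from
\[
 f(x,y)\le
 \frac{2^{p-1}\bigl(\abs{u(x)-u(z)}^p+\abs{u(y)-u(z)}^p\bigr)}
      {(2\abs{x-z})^{N+p}}
 =\frac{f(x,z)+f(y,z)}{2^{N+1}}.
\]
The linear maps $(x,y)\mapsto(x,z)$ and $(x,y)\mapsto(y,z)$ send $D_{2r}$ into
$D_r$ and multiply volumes by $2^{-N}$. Integrating \eqref{eq:midpoint} over
$D_{2r}$ therefore gives
\[
 \iint\limits_{D_{2r}}g\le2^{N+1}\iint\limits_{D_r}G
 \le\iint\limits_{D_r}g+2^{N+1}\lambda^p\,\Leb(E_\lambda).
\]
Since $g$ and $D_r$ are bounded, $\iint_{D_r}g$ is finite and can be subtracted
from both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liminf}]
Let $\lambda\nearrow\infty$ in \eqref{eq:bisection} along a sequence on which
the right-hand side tends to $0$. By monotone convergence, $f=0$ almost
everywhere in $D_{2r}\setminus D_r$. Taking $r=2^k$ with $k\in\mathbb Z$, and
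$B=B(0,n)$ with $n\in\mathbb N$, we get $u(x)=u(y)$ for almost every
$(x,y)\in\R^N\times\R^N$. By Fubini's theorem, $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The assumption reads
$\int_0^\infty\bigl(\lambda^p\Leb(E_\lambda)\bigr)^{q/p}
\frac{\dif\lambda}{\lambda}<\infty$.
As $\int_1^\infty\frac{\dif\lambda}{\lambda}=\infty$, this forces
\eqref{eq:liminf}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We may assume that $u\not\equiv0$. In this section we write
\[
 F(x,y)\coloneqq\frac{\abs{u(x)-u(y)}}{\abs{x-y}^{\frac Np+s}},
 \qquad E_\lambda\coloneqq\{F\ge\lambda\},
\]
and
\[
 q\coloneqq\frac{p_1}{\theta},\qquad
 \beta\coloneqq(1-\theta)q,\qquad
 \delta\coloneqq N+1-\frac Np-s=\theta\Bigl(N+1-\frac N{p_1}-s_1\Bigr)>0.
\]
By \eqref{eq:exponents}, these exponents satisfy
\begin{equation}\label{eq:identities}
 p_1+\beta=q,\qquad 1+\beta=\frac qp,\qquad
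 p_1\Bigl(\frac Np+s\Bigr)-\delta\beta=N+s_1p_1.
\end{equation}

From $u(x+h)-u(x)=\int_0^1\nabla u(x+\tau h)\cdot h\dif\tau$ we get
$\norm{u(\cdot+h)-u}_{L^1}\le\abs h\,\norm{\nabla u}_{L^1}$. Hence, for every
$r>0$,
\begin{equation}\label{eq:strip}
 \iint\limits_{\abs{x-y}\le r}F
 \le\norm{\nabla u}_{L^1}\int_{\abs h\le r}\abs h^{\delta-N}\dif h
 =A\,r^\delta,
 \qquad\text{where } A\coloneqq\frac{N\omega_N}{\delta}\norm{\nabla u}_{L^1}.
\end{equation}

Given $\lambda>0$ and $0<t<\Leb(E_\lambda)$, choose $r$ so that
$Ar^\delta=\lambda t/2$. By \eqref{eq:strip} and Chebyshev's inequality, the
part of $E_\lambda$ where $\abs{x-y}\le r$ has measure at most $t/2$. The
remaining part thus has measure at least $t/2$, and on it
$\abs{x-y}^\delta>\lambda t/(2A)$. Integrating over that part and letting
$t\nearrow\Leb(E_\lambda)$, we obtain
\begin{equation}\label{eq:moment}
 \iint\limits_{E_\lambda}\abs{x-y}^{\delta\beta}\dif y\dif x
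 \ge\frac{\lambda^\beta\,\Leb(E_\lambda)^{1+\beta}}{2\,(2A)^\beta}.
\end{equation}
This is trivially true also when $\Leb(E_\lambda)=0$.

By \eqref{eq:identities}, Tonelli's theorem, \eqref{eq:moment} and
\eqref{eq:lorentz},
\begin{align*}
 \abs u_{W^{s_1,p_1}}^{p_1}
 &=\iint\limits_{\R^N\times\R^N}F(x,y)^{p_1}\,\abs{x-y}^{\delta\beta}\dif y\dif x\\
 &=p_1\int_0^\infty\lambda^{p_1}
   \biggl(\,\iint\limits_{E_\lambda}\abs{x-y}^{\delta\beta}\dif y\dif x\biggr)
   \frac{\dif\lambda}{\lambda}\\
 &\ge\frac{p_1}{2^{q/p}A^\beta}
   \int_0^\infty\lambda^q\,\Leb(E_\lambda)^{\frac qp}\frac{\dif\lambda}{\lambda}
 =\frac{p_1}{p}\,\frac{[F]_{L^{p,q}}^q}{2^{q/p}A^\beta}.
\end{align*}
Since $p<p_1$, taking $q$-th roots gives
\[
 [F]_{L^{p,q}}\le2^{1/p}A^{1-\theta}\,\abs u_{W^{s_1,p_1}}^\theta .
\]
Finally, $2^{1/p}\le 2$ and $\delta\ge\theta N(1-1/p_1)$, so that
\eqref{eq:main} holds with the stated constant.
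\qed

\begin{remark}
The proof uses less information than \eqref{eq:endpoint}. Suppose only that
\[
 \norm{u(\cdot+h)-u}_{L^{p_0}}\le K\abs h^{s_0},\qquad\forall h\in\R^N,
\]
where $1\le p_0<p_1$ and $s_1<s_0\le1$, and let $s=\theta s_1+(1-\theta)s_0$ and
$\frac1p=\frac\theta{p_1}+\frac{1-\theta}{p_0}$. Take
\[
 \delta=p_0\Bigl(\frac N{p_0}+s_0-\frac Np-s\Bigr),\qquad
 \beta=\frac{(1-\theta)q}{p_0},\qquad
 A=\frac{N\omega_N}{\delta}K^{p_0}.
\]
The first identity in \eqref{eq:identities} becomes $p_1+p_0\beta=q$, and the
other two are unchanged. Moreover, \eqref{eq:strip} holds with $F^{p_0}$ in
place of $F$, and \eqref{eq:moment} holds with $\lambda^{p_0\beta}$ in place of
$\lambda^\beta$. The last computation then gives
$[F]_{L^{p,p_1/\theta}}\le C K^{1-\theta}\abs u_{W^{s_1,p_1}}^\theta$, with $C$
depending only on $N$ and the exponents. When $s_0<1<p_0$, the analogue of
\eqref{eq:endpoint} under this assumption is false
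\cite[Theorems 1.3 and 1.5(i)]{DSSVY}.
\end{remark}

\begin{remark}
The constant in Theorem~\ref{thm:main} depends on $N$, $p_1$ and $\theta$, as it
does in \cite[Theorem 5]{BVY}. It is observed separately in \cite{BVY} that the
weaker estimate in $L^{p,\infty}$ holds with a constant depending on $N$ alone.
Our argument does not give that uniformity, which contains the case $p=1$ of
\eqref{eq:endpoint} in the limit $\theta\to0$.
\end{remark}

\end{document}
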